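# Fixed-order stochastic vehicle routing: a shorter proof, and ratio 3 from one perfect matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Xiao proved that vehicle routing with stochastic demands has randomized a priori approximation algorithms with ratio 2 for splittable deliveries and 3 for unsplittable deliveries. We give a shorter proof of the full theorem, in which a count of tree edges replaces one of their two coupled spanning trees. We also show that ratio 3 needs no matroid parity: one minimum-cost perfect matching and one minimum spanning tree suffice, in time $O(n^3)$ instead of $O(n^7)$. Ratio 2 still uses the weighted matroid parity algorithm, as the original proof does.

## 1. The theorem and what is new

### The problem

Let $c$ be a rational metric on a depot $r$ and a set $V$ of $n\ge1$ clients. Zero distances are allowed. Write $\rho_v=c(r,v)$. A *tour* is a closed walk from $r$ that visits every client once.

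A vehicle of capacity $Q$ starts and ends at $r$, and may refill there. The demands $D_v\in\{0,\dots,Q\}$ are independent, satisfy $\Pr(D_v>0)>0$, and are revealed on the first visit. A demand may be served in several deliveries in the *splittable* problem, but must be served in one delivery in the *unsplittable* problem.

An *a priori policy* fixes the client order before seeing any demand, serves each client fully before visiting the next, and responds to shortages by a prescribed rule. We compare it with the optimal expected costs $\mathrm{opt}_{\rm sp}\le \mathrm{opt}_{\rm un}$ of arbitrary adaptive policies.

For a demand vector $q$, let $\pi(q)$ be the minimum cost of a splittable routing that serves $q$ and visits every client. Put
$$\ell(q)=\frac2Q\sum_{v\in V}\rho_vq_v .$$

A feasible policy visits every client almost surely. Indeed, the event that it never visits $v$ is independent of $D_v$, and on this event $D_v$ must be $0$ almost surely. Therefore
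$$\mathbb E\,\pi(D)\le \mathrm{opt}_{\rm sp}\le\mathrm{opt}_{\rm un}.\tag{1}$$

**Theorem 1** (Zhao and Xiao [ZX, Theorem 1]). *From $c$ and $Q$ alone, one can compute in polynomial time randomized a priori policies whose expected cost on every fixed $q$ is at most $2\pi(q)$ for splittable deliveries and at most $3\pi(q)$ for unsplittable deliveries. By (1), their approximation ratios are 2 and 3.*

### Previous results

Gupta, Nagarajan and Ravi [GNR] obtained the ratios $\alpha+1$ and $\alpha+2$ from any $\alpha$-approximate travelling salesman tour. Zhao and Xiao proved Theorem 1 by constructing a tour with
$$c(T)\le 2\pi(q)-\ell(q)\quad\text{for all }q.\tag{2}$$
They also showed that 2 and 3 are optimal for a priori policies.

Theirs is the only proof of Theorem 1 that I know. Later work [W] uses their tour as a black box. Even for deterministic unsplittable demands, the best previous ratio I know that avoids matroid parity is about 3.15 [ZX2].

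### What is new

1. **A shorter proof of all of Theorem 1 (Sections 2 and 3).** The proof in [ZX] couples spanning trees of two complete graphs through three kinds of edge pairs. It reaches the routing optimum through an auxiliary partition problem and the integrality of bipartite matching. We use one tree with pendant leaves and two kinds of pairs. The second tree is replaced by the fact that a tree on $k$ vertices has $k-1$ edges. The partition problem and the integrality argument are not needed.

2. **Ratio 3 without matroid parity (Section 4).** An ordinary perfect matching gives a tour with $c(T)\le3\pi(q)-2\ell(q)$ for all $q$. This proves the unsplittable half of Theorem 1 at full strength using only textbook algorithms. It also gives ratio $9/4$ for splittable deliveries.

I have not removed matroid parity from the splittable ratio 2. There the simplification is in the reduction. Section 5 is optional and only improves the running times.

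Inequality (2), the use of matroid parity, and the idea of rewarding two copies of a farthest client come from [ZX]. The replenishment rules come from [GNR]. Covering clients by paths that move away from the depot, together with a doubled forest, is an idea of Friggstad and Swamy [FS] and of Blauth, Traub and Vygen [BTV], who use it with linear programming.

## 2. Two elementary lemmas

**Lemma 2** ([GNR]). *Every tour $T$ gives a splittable and an unsplittable randomized a priori policy, with expected costs $c(T)+\ell(q)$ and $c(T)+2\ell(q)$ respectively on each $q$.*

*Proof.* Start with a uniformly random stock in $\{0,\dots,Q-1\}$ and follow $T$. On reaching $v$ with stock $s\ge q_v$, serve $v$. If $s<q_v$, respond as follows.

- *Splittable:* deliver $s$, make a round trip to the depot to refill to $Q$, and deliver the rest.
- *Unsplittable:* make a round trip to raise the stock to $q_v$, deliver it, and make a second round trip to load $Q+s-q_v$.

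In every case the new stock is $(s-q_v)\bmod Q$. So the stock on arrival at each client is uniform, and a shortage occurs at $v$ with probability $q_v/Q$. It costs $2\rho_v$ under the first rule and $4\rho_v$ under the second. ∎

Now replace every point of $V\cup\{r\}$ by $2n$ pairs of copies. The two copies in a pair are *twins*. Let $X$ be the set of all copies, with the inherited distances, and let $R\subseteq X$ be the set of copies of $r$.

A **path system** is a partition of $X$ into directed paths, possibly single vertices, such that

- the set of first vertices is $R$, and
- the set of last vertices, called *ends*, is a union of twin pairs.

Its *length* $L$ is the total length of its paths. Its *height* $H$ is the sum of $\rho_t$ over all ends $t$. The triangle inequality gives $H\le L$.

**Lemma 3.** *For every $q$ there is a path system with $L\le\pi(q)$ and $H\ge\ell(q)$.*

*Proof.* An optimal routing consists of closed walks from $r$, each delivering a load of at most $Q$. While two of them have total load at most $Q$, concatenate them. Afterwards at most one walk has load at most $Q/2$. The total load is at most $nQ$, so there are at most $2n$ walks. Add trivial walks to obtain exactly $W_1,\dots,W_{2n}$.

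Let $p_j$ be a client of $W_j$ farthest from $r$, or let $p_j=r$ if $W_j$ has no client. The walk $W_j$ delivers at most $Q$ units, all within distance $\rho_{p_j}$ of $r$. Hence
$$\sum_j2\rho_{p_j}\ge\ell(q).$$

Cut $W_j$ at $p_j$ into two walks from $r$ to $p_j$, reversing the second. Shortcut each to an $r$–$p_j$ path through the same points. Place these two paths in $X$ using the $j$-th twin pair of each point, one twin for each path. The resulting $4n$ paths are disjoint, start at the vertices of $R$, and end in twin pairs.

Finally, insert every unused copy of a client just before a used copy of the same client. This changes neither the lengths nor the ends. ∎

## 3. Proof of Theorem 1

We use the same external algorithm as [ZX].

> **Weighted graphic matroid parity** (Iwata and Kobayashi [IK]). Let the edges of a connected multigraph be partitioned into pairs, called *lines*, with rational weights. Suppose that some set of lines has a spanning tree as its union. Then a minimum-weight such set can be found in polynomial time, with $O(\nu m^3)$ arithmetic operations for $\nu$ vertices and $m$ edges.

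Negative weights are harmless, since all feasible sets contain equally many lines.

**Proposition 4.** *In polynomial time one can find a tour $T$ such that $c(T)\le 2L-H$ for every path system.*

*Proof.* Let $X/R$ denote $X$ with $R$ merged into the single vertex $r$. Add a new vertex $x'$ for each $x\in X$. On these vertices create the following lines, each with its own two edges.

| Line | Edges | Weight |
|---|---|---|
| *arc* $x\to y$, for $x\in X$, $y\in X\setminus R$, $x\ne y$ | $xy$ and $rx'$ | $2c(x,y)$ |
| *end pair* $\{x,y\}$, for twins $x,y$ | $rx'$ and $ry'$ | $-\rho_x-\rho_y$ |

The only neighbour of $x'$ is $r$. So a set of lines forms a spanning tree if and only if

1. its arcs, ignoring directions, form a spanning tree of $X/R$; and
2. every $x\in X$ occurs exactly once as the tail of a chosen arc or as a member of a chosen end pair.

The arcs and end pairs of a path system satisfy both conditions and have total weight $2L-H$. Compute a feasible set of minimum weight $w$. It remains to turn it into a tour of length at most $w$.

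By condition 1, the chosen arcs form a forest on $X$ in which every component contains exactly one copy of $r$. A component $K$ with $k$ vertices has $k-1$ arcs. By condition 2, their tails are distinct, so exactly one vertex $t_K$ of $K$ belongs to a chosen end pair.

Walk through all of $K$ from its copy of $r$ to $t_K$, using the edges of the path between them once and the other edges twice. That path has length at least $\rho_{t_K}$, so the walk has length at most $2c(K)-\rho_{t_K}$. These bounds sum to $w$.

The walks end in twin pairs, and twins are at the same point. So the walks join in pairs into closed walks from $r$. Concatenate these and shortcut. ∎

*Proof of Theorem 1.* By Lemma 3, the tour of Proposition 4 satisfies (2). Lemma 3 also gives $\ell(q)\le H\le L\le\pi(q)$. By Lemma 2, the expected costs are
$$c(T)+\ell(q)\le2\pi(q)\qquad\text{and}\qquad c(T)+2\ell(q)\le 2\pi(q)+\ell(q)\le3\pi(q).\qquad∎$$

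## 4. Ratio 3 from one perfect matching

This section is independent of Section 3. It uses Kruskal's spanning tree algorithm and Edmonds' minimum-cost perfect matching algorithm. The latter can be implemented in time $O(N^3)$ on $N$ nodes; see [S].

Fix a linear order on $X$ that begins with $R$ and in which $\rho$ is nondecreasing. The words *lower* and *lowest* refer to this order.

We will visit some vertices by ascending paths and pay a penalty for skipping the others. For $y\in X\setminus R$ define
$$\lambda_y=\min\{t\ge0:\ y\text{ can reach a lower vertex by steps of length at most }t\}.$$
The steps may pass through any vertices of $X$. Write $\lambda(S)=\sum_{y\in S}\lambda_y$.

**Lemma 5.** *Let $S\subseteq X\setminus R$.*

*(a) A cheapest forest $F$ connecting every vertex of $S$ to $X\setminus S$ satisfies $c(F)\le\lambda(S)$.*

*(b) If an edge set $E$ connects every vertex of $S$ to a lower vertex, then $\lambda(S)\le c(E)$.*

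*Proof.* Let $G_t$ be the graph on $X$ consisting of all edges of length at most $t$. For $y\in S$, we have $\lambda_y>t$ exactly when $y$ is lowest in its component of $G_t$. Let $k(t)$ be the number of such $y\in S$. Then
$$\lambda(S)=\int_0^\infty k(t)\,dt.$$
Likewise, the cost of an edge set is the integral of the number of its edges longer than $t$. So it suffices to compare these counts for each $t$.

(a) We may take $F$ to be a minimum spanning tree after contracting $X\setminus S$. By Kruskal's algorithm, the number of its edges longer than $t$ equals the number of components of $G_t$ contained in $S$. The lowest vertex of each such component is counted by $k(t)$.

(b) No vertex of $S$ is lowest in its component of $(X,E)$. Delete the edges longer than $t$, one at a time. Each deletion makes at most one more vertex lowest in its component. What remains is a subgraph of $G_t$, so all $k(t)$ counted vertices have become lowest. Hence at least $k(t)$ edges were deleted. ∎

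**Proposition 6.** *In time $O(|X|^3)$ one can find a tour $T$ such that $c(T)\le3L-2H$ for every path system.*

*Proof.* Form a graph with a node $x^{\rm out}$ for each $x\in X$, a node $y^{\rm in}$ for each $y\in X\setminus R$, and the following edges.

| Edge | Meaning | Cost |
|---|---|---|
| $x^{\rm out}y^{\rm in}$, for $x$ lower than $y$ | use the arc $x\to y$ | $c(x,y)$ |
| $y^{\rm out}y^{\rm in}$ | skip $y$ | $2\lambda_y$ |
| $x^{\rm out}y^{\rm out}$, for twins $x,y$ | end two paths at $x,y$ | $0$ |

Compute a minimum-cost perfect matching. Two claims prove the bound.

**Every perfect matching gives a tour of no greater cost.** Let $S$ be the set of skipped vertices. No chosen arc touches $S$. Every vertex outside $S\cup R$ has exactly one entering arc, and every vertex has at most one leaving arc. The arcs ascend, so they form no cycle. They therefore partition $X\setminus S$ into paths starting in $R$.

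The out-nodes of the ends are matched in twin pairs. So the paths join in pairs into closed walks from $r$. Add two copies of the forest from Lemma 5(a), at cost at most $2\lambda(S)$. After identifying the copies of each point, we have a connected Eulerian multigraph on $V\cup\{r\}$ that costs no more than the matching. Shortcut an Euler tour.

**Every path system gives a perfect matching of cost at most $3L-2H$.** On each path, *keep* a vertex if it is lower than all vertices that follow it on that path. Skip the other vertices, and call their set $S$.

The first and last vertices of each path are kept, and the kept vertices ascend. Joining consecutive kept vertices by arcs, and pairing twin ends, therefore defines a perfect matching. By the triangle inequality, its cost is at most $L+2\lambda(S)$.

Let $E$ be the set of path edges that leave skipped vertices. Consider consecutive kept vertices $x,y$ on a path, and let $a$ be the immediate successor of $x$, possibly $a=y$. The lowest vertex after $x$ on the path is kept, and no vertex between $x$ and it is kept. So this lowest vertex is $y$. There are two consequences.

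First, $E$ connects every skipped vertex between $x$ and $y$ to the lower vertex $y$. As this holds for all $x,y$, Lemma 5(b) gives $\lambda(S)\le c(E)$.

Second,
$$\rho_y-\rho_x\le\rho_a-\rho_x\le c(x,a).$$
Sum this over all consecutive kept vertices on all paths. The left side telescopes to $H$. The edges $xa$ are exactly the path edges outside $E$, so the right side sums to $L-c(E)$.

Thus $\lambda(S)\le c(E)\le L-H$, and the matching costs at most $L+2(L-H)=3L-2H$.

Each $\lambda_y$ can be computed in time $O(|X|^2)$ by a bottleneck path search. The matching graph has fewer than $2|X|$ nodes, so the total time is $O(|X|^3)$. ∎

**Corollary 7.** *Without matroid parity, one obtains the unsplittable bound $3\pi(q)$ of Theorem 1, and the splittable bound $\frac94\pi(q)$.*

*Proof.* Lemma 3 and Proposition 6 give $c(T)\le3\pi(q)-2\ell(q)$ for all $q$. By Lemma 2, the unsplittable policy has expected cost
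$$c(T)+2\ell(q)\le3\pi(q).$$

Every routing visits all clients, so Christofides' $\frac32$-approximate tour [C] has length at most $\frac32\pi(q)$. The shorter of that tour and $T$ has length at most the average of the two bounds, which is $\frac94\pi(q)-\ell(q)$. Apply the splittable policy of Lemma 2 to it. ∎

## 5. Optional: fewer copies

So far $|X|=O(n^2)$, which suffices for polynomial time. Propositions 4 and 6 do not depend on the number of twin pairs, provided a path system exists. The following assignment argument from [ZX] reduces $|X|$ to $4n$.

**Lemma 8.** *Lemma 3 remains true with one twin pair for each client and $n$ twin pairs for the depot.*

*Proof.* Suppose that closed walk $j$ of an optimal routing delivers $z_{jv}$ units to $v$. Both loads and demands are at most $Q$. So the numbers $z_{jv}/Q$ form a fractional matching between the walks and the clients they visit. With weight $\rho_v$ on edge $jv$, its weight is $\ell(q)/2$. The bipartite matching polytope is integral, so some matching has at least this weight.

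Assign each matched client to its matched walk, and every other client to any walk that visits it. Shortcut each walk to its assigned clients, and discard walks with none. At most $n$ walks remain. Their client sets partition $V$, and their farthest clients $p_j$ satisfy $\sum_j2\rho_{p_j}\ge\ell(q)$.

Cut each walk into two paths, from its own twin pair in $R$ to the two copies of $p_j$. Visit the two copies of every other client consecutively. Unused copies of $r$ become single-vertex paths. ∎

With $|X|=4n$, the graph in Proposition 4 has $O(n)$ vertices and $O(n^2)$ edges. We thus obtain (2) in time $O(n^7)$, as in [ZX]. Proposition 6 finds the tour for ratio 3 in time $O(n^3)$. In both cases, sampling the initial stock takes expected time $O(\log Q)$.
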